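\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[in]{fullpage}
\newcommand{\tO}{\widetilde O}
\newcommand{\len}{\mathrm{len}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\R}{\mathbb R}
\def\st{$s$-$t$}

\begin{document}

\title{Bicriteria Rectilinear Shortest Paths among Boxes in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given $n$ axis-parallel boxes in $\R^d$, which may overlap, we study rectilinear paths that avoid the boxes and are judged by both their length and their number of links. For minimizing length plus a bend penalty with $d\ge3$, the best bound since 1992 has been $O(n^d\log n)$, the cost of searching the full grid. We obtain three results for every fixed $d\ge2$.
First, we construct in $\tO(n^{d-1})$ time a graph that preserves the entire tradeoff between length and links. It yields minimum-link paths, shortest minimum-link paths, minimum-link shortest paths, and optimal paths for every linear cost in $\tO(n^{d-1})$ time, and shortest $k$-link paths in $\tO(kn^{d-1})$ time. One-point queries then take polylogarithmic time.
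Second, the exponents for bend penalties, shortest minimum-link paths, and $k$-link paths are optimal, unless the satisfiability of branching programs can be decided exponentially faster than by exhaustive search.
Third, under the same hypothesis we classify the homogeneous semialgebraic cost functions: a minimum of finitely many linear functions takes $\tO(n^{d-1})$ time, and every other cost needs $n^{d-o(1)}$ time. In particular, the quadratic algorithm of Wang for minimum-cost paths in the plane is essentially optimal.
\end{abstract}

\section{Introduction}

Fix $d\ge2$. We are given $n$ open axis-parallel boxes in $\R^d$, called {\em obstacles}, which may overlap. A set is {\em free} if it meets no obstacle. A {\em path} is a free polygonal line whose segments, called {\em links}, are axis-parallel and have positive length, with no two consecutive links parallel. The {\em measure} of a path $\pi$ is the pair $(\len(\pi),\lk(\pi))$ of its length and its number of links.

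There are several ways to combine the two criteria for paths between two points $s$ and $t$. The two lexicographic orders give {\em minimum-link shortest paths} (length first) and {\em shortest minimum-link paths} (links first). A {\em shortest $k$-link path} is shortest among the paths with at most $k$ links. A {\em minimum-cost path} minimizes $f(\len(\pi),\lk(\pi))$ for a non-decreasing function $f$. The {\em linear} costs include the length, the number of links, and the length plus a fixed penalty per bend.

In this paper, we ask how the complexity of these problems depends on $d$ and on $f$. The notation $\tO$ hides a power of $\log n$ that depends on $d$.

\subsection{Previous Work}

Consider first a planar rectilinear domain with $n$ vertices and $h$ holes. Near-linear algorithms for all cost functions were claimed in~\cite{YLW,CDK}. Wang~\cite{Wang} showed that they are incorrect. His corrected algorithms take $O(n+h\log^{3/2}h)$ time for minimum-link shortest paths, but $O(n+h^2\log^{3/2}h)$ time for shortest minimum-link paths and minimum-cost paths. His two-point query structures for the last two types need cubic preprocessing in $h$. Polishchuk and Mitchell~\cite{PM} compute shortest $k$-link paths in $O(kn\log^2n)$ time. These results leave open which cost functions really need quadratic time.

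For $d\ge3$, de Berg, van Kreveld, Nilsson, and Overmars~\cite{BKNO} handle linear costs in $O(n^d\log n)$ time. They also give a structure of size $O((n\log n)^{d-1})$ for one-point queries. The improvements that we know of concern a single criterion, $d=3$, and non-overlapping obstacles. In that setting, shortest paths can be found in $O(n^2\log^3n)$ time~\cite{CKV}, and the bound for minimum-link paths was lowered to $O(n^{5/2}\log n)$~\cite{WDS} and then to $O(n^2\log^2n)$~\cite{PS}.

\subsection{Our Results}

Table~\ref{tab} summarizes our results.

First, we save a factor of nearly $n$ over the grid, in every dimension and for all the criteria at once (Theorems~\ref{thm:alg} and~\ref{thm:query}). The algorithms are deterministic.

Second, we prove matching conditional lower bounds (Theorem~\ref{thm:klink}). In particular, the factor $k$ in the algorithm of~\cite{PM} is necessary. We also show that two-point shortest minimum-link queries in the plane need nearly quadratic preprocessing time or nearly linear query time (Theorem~\ref{thm:two}).

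Third, we prove a dichotomy (Theorem~\ref{thm:dich}). Among the homogeneous semialgebraic costs, the minima of finitely many linear functions take $\tO(n^{d-1})$ time, and all others need $n^{d-o(1)}$ time. The hard costs include $\max(a,b)$, $\sqrt{a^2+b^2}$, and $\sqrt{ab}$.

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l@{\quad}l}
\toprule
&Before, $d=2$&Before, $d\ge3$&Upper bound&Lower bound\\
\midrule
Minimum-link&$\tO(n)$&$\tO(n^d)$&$\tO(n^{d-1})$&\\
Minimum-link shortest&$\tO(n)$&$\tO(n^d)$&$\tO(n^{d-1})$&\\
Shortest minimum-link&$\tO(n^2)$&$\tO(n^d)$&$\tO(n^{d-1})$&$n^{d-1-o(1)}$\\
Length plus bend penalty&$O(n^2)$&$\tO(n^d)$&$\tO(n^{d-1})$&$n^{d-1-o(1)}$\\
Shortest $k$-link&$\tO(kn)$&$\tO(kn^d)$&$\tO(kn^{d-1})$&$kn^{d-1-o(1)}$\\
Hard costs of Theorem~\ref{thm:dich}&$\tO(n^2)$&$\tO(n^{d+1})$&$\tO(n^d)$&$n^{d-o(1)}$\\
\bottomrule
\end{tabular}
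\medskip
\caption{The earlier bounds for $d\ge3$ are those of grid search, for overlapping boxes. The lower bounds assume Hypothesis BP, with $k=n^\gamma$ and $0<\gamma\le1$. For $d\ge3$, the last row optimizes over paths with $O(n)$ links.}
\label{tab}
\end{table}

We prove no lower bound for the first two rows. In particular, it remains open whether minimum-link paths among disjoint boxes in $\R^3$ can be found in truly subquadratic time. We have not optimized the logarithmic factors.

\subsection{Other Related Work}

For general graphs, Abboud et al.~\cite{ABHS} derived lower bounds for paths with two weight functions from the Strong Exponential Time Hypothesis. Kociumaka and Polak~\cite{KP} derived lower bounds for shortest hop-bounded paths from the APSP and $(\min,+)$-convolution hypotheses. All three hypotheses have recently been refuted~\cite{AV,ETH}, and we use none of them.

Our reductions start from branching programs of small exponential size, as proposed by Abboud, Hansen, Vassilevska Williams, and Williams~\cite{AHVW}. These are much more expressive than CNF formulas. We know of no exponential improvement over exhaustive search for them, and such an improvement would imply new circuit lower bounds~\cite{AHVW}.

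\subsection{Our Techniques}

By pushing links, as in~\cite{YLW}, we cut an optimal path into staircases with at most $d$ links. Their endpoints come from a set of $O(n^{d-1})$ points, similar to the points used in~\cite{CKV} for $d=3$. The difficulty is that the middle links of a staircase may touch no obstacle, and that they cannot be rerouted without adding bends. Our main tool is a merging lemma. Inside a box, the starting points of staircases fall into few classes with identical behavior, and the number of classes does not depend on the most crowded axis. We sum these numbers by counting the $(d-2)$-faces of the obstacles, as in algorithms for Klee's measure problem~\cite{OY,Chan}.

The lower bounds rest on the fact that two criteria let wires cross in the plane. Suppose a horizontal and a vertical bundle of corridors open into one room. If one bundle arrives with one more bend and the other with one more unit of length, then no path profits from turning in the room. Thus $m^2$ crossings cost only $O(m)$ vertices, and any layered graph can be drawn in near-linear size.

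We use this drawing to test whether some input of a layered graph reaches the output with the same name, as in the $k$-cycle problem~\cite{LVW}. The selectors that compare the two names adapt a gadget of~\cite{KP}. The graph checks its guesses with a sum of squares, a device that goes back to Behrend~\cite{Beh} and is used in~\cite{ALW}.

Section~\ref{sec:pre} fixes notation. Sections~\ref{sec:graph} and~\ref{sec:query} give the algorithms. Section~\ref{sec:draw} draws layered graphs, and Section~\ref{sec:lower} proves the lower bounds.

\section{Preliminaries}\label{sec:pre}

Points and measures are compared coordinatewise. Any free axis-parallel polygonal line can be simplified to a path without increasing its length or its number of segments. We do so without comment.

A planar rectilinear domain with $n$ vertices fits our model. The open cells of the horizontal and vertical decompositions of its complement, within a bounding box, are $O(n)$ rectangles. They cover that complement except for isolated points.

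We write $\beta_l$ for the projection of an obstacle $\beta$ to axis $l$. Regarding obstacles as points of $\R^{2d}$, we store them in range trees~\cite{BCKO}, which take near-linear time to build. A {\em range query} prescribes for each $l$ that $\beta_l$ meets, contains, or has an endpoint in a given interval. It takes $\tO(1)$ time to test whether such an obstacle exists, and $\tO(1)$ further time per obstacle to list them.

For $u\le v$ in $\R^r$, the {\em staircase} $\sigma(u,v)$ changes the coordinates of $u$ into those of $v$ in the order $1,\dots,r$. Its $q$-th segment meets $\beta$ if and only if
\begin{equation}\label{eq:block}
v_l\in\beta_l\ \ (l<q),\qquad [u_q,v_q]\cap\beta_q\ne\emptyset,\qquad u_l\in\beta_l\ \ (l>q).
\end{equation}

A {\em branching program of size $m$} has at most $m$ states, including a start state and an accepting state, and at most $m$ steps. Each step reads one Boolean variable, whose value selects one of two transition relations of that step. The program is {\em satisfiable} if some assignment admits a run through all steps from the start state to the accepting state.

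\medskip\noindent{\bf Hypothesis BP} (cf.~\cite{AHVW}). {\em There is no $\delta>0$ such that the satisfiability of branching programs with $\nu$ variables and size at most $2^{\delta\nu}$ can be decided in $O(2^{(1-\delta)\nu})$ time.}
\medskip

Our hard instances have rational coordinates with $O(\log n)$ bits.

\section{A Graph That Preserves Both Criteria}\label{sec:graph}

\subsection{The Anchors}

On each axis, fix a set of $O(n)$ {\em grid values} that includes the coordinates of $s$ and $t$ and the endpoints of all the intervals $\beta_l$. An {\em anchor} is $s$, $t$, or a free grid point $p$ such that, for some obstacle $\beta$ and two axes $a\ne b$, $p_a$ is an endpoint of $\beta_a$ and $p_b$ is an endpoint of $\beta_b$. There are $O(n^{d-1})$ anchors, and range queries find them in $\tO(n^{d-1})$ time.

An {\em $l$-link} is a link parallel to axis $l$. An {\em $l$-run} of a path is the closed subpath between two successive $l$-links.

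\begin{lemma}\label{lem:anchor}
For every \st\ path there is an \st\ path of no larger measure that can be cut at anchors into pieces, each with at most one link per axis. Moreover, the $l$-th coordinate of each of its $l$-runs is an endpoint of some $\beta_l$.
\end{lemma}
\begin{proof}
Among the paths that are no longer than the given one, take those with the fewest links. Among these, choose $\pi$ to minimize first the length and then the sum of all coordinates of all corners. The minimum exists by compactness, since a limit with a link of length zero would have fewer links.

Consider an $l$-run $\rho$. If its two adjacent $l$-links extend from it in the same direction, translate $\rho$ slightly in that direction. Otherwise translate it slightly in the negative direction of axis $l$. The first move decreases the length. The second keeps the length and decreases the sum. So every such translation, however small, is blocked. Hence $\rho$ meets the relative interior $F$ of a facet of an obstacle $\beta$, where $F$ is perpendicular to axis $l$ and $\beta$ lies in the direction of the move.

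At least one of the two adjacent $l$-links extends in that direction, so the corresponding end of $\rho$ is not in $F$. Walk along $\rho$ from $F$ towards this end, and let $p$ be the first point outside $F$. If $p$ is reached along an $a$-link, then $p_a$ is an endpoint of $\beta_a$. Also, $p_l$ is an endpoint of $\beta_l$.

This proves the last claim. It follows that all corners of $\pi$ are grid points, and so each point $p$ is an anchor. Cut $\pi$ at these points. A piece with two $l$-links would contain an entire $l$-run in its interior, and with it a cut point. \qed
\end{proof}

Up to the order and orientation of the axes, each piece is a staircase. It remains to represent the free staircases between anchors compactly.

\subsection{Merging Starting Points}\label{sec:merge}

In this subsection, all points are in $\mathbb Z^r$, and segments and obstacles are sets of lattice points. Fix a box $Q=Q_1\times\dots\times Q_r$, a point $c\in Q$, and an axis $j$. An obstacle $\beta$ is {\em cut in axis $l$} if $\beta_l$ meets $Q_l$ but does not contain it. For $l\le j$, let $a_l$ be one plus the number of obstacles cut in axis $l$. For $l>j$, let $a_l=|Q_l|$.

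We make three definitions for a point $u\in Q$ with $u\le c$.
\begin{itemize}
\item A {\em target} of $u$ is a point $g\in Q$ with $g_l\ge c_l$ for $l<j$, $g_j=c_j$, and $g_l=u_l$ for $l>j$. We say that $u$ {\em reaches} $g$ if $\sigma(u,g)$ is free.
\item The point $u$ is {\em dead} if there are an obstacle $\beta$ and an axis $p\le j$ with
\begin{equation}\label{eq:dead}
Q_l\subseteq\beta_l\ \ (l<p),\qquad[u_p,c_p]\cap\beta_p\ne\emptyset,\qquad u_l\in\beta_l\ \ (l>p).
\end{equation}
Otherwise it is {\em live}. A live point is free, by the case $p=1$.
\item The {\em signature} of $u$ records $u_{j+1},\dots,u_r$. It also records, for every $l\le j$ and every obstacle $\beta$ that is cut in some axis before $l$, whether $u_l$ is below, in, or above $\beta_l$.
\end{itemize}

\begin{lemma}\label{lem:merge}
\begin{enumerate}
\item A dead point reaches no target. Live points with equal signatures reach the same targets.
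\item There are $O(\prod_{l\ne j}a_l)$ signatures.
\item The points with a given signature form a box. If one of them is live, then so is the largest.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Condition (\ref{eq:dead}) implies (\ref{eq:block}) with $q=p$ for every target. Now let $u$ and $u'$ be live with equal signatures. Suppose that segment $q\le j$ of $\sigma(u,g)$ meets $\beta$. Let $p$ be the first axis in which $\beta$ is cut, with $p=\infty$ if there is none. Since $\beta$ meets $Q$, we have $Q_l\subseteq\beta_l$ for $l<p$. For $l>p$, the values $u_l$ and $u'_l$ have the same position relative to $\beta_l$.

If $p>q$, then $u\in\beta$, which is impossible. If $p=q$, then $\beta_p$ misses $[u_p,c_p]$ because $u$ is live, so it meets $[c_p,g_p]\subseteq[u'_p,g_p]$. If $p<q$, then $[u'_q,g_q]$ meets $\beta_q$ because $u_q$ and $u'_q$ have the same position relative to it. In the last two cases, (\ref{eq:block}) holds for $u'$ as well.

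(2) Let $b_l=\max(a_1,\dots,a_l)$ and $b_0=1$. For $l\le j$, the obstacles that distinguish values of $u_l$ are cut both in axis $l$ and in an earlier axis. They divide $Q_l$ into $O(\min(a_l,b_{l-1}))$ intervals. Since $\min(a_l,b_{l-1})=a_lb_{l-1}/b_l$, the product over $l\le j$ is
\[O(a_1\cdots a_j/b_j)=O(a_1\cdots a_{j-1}).\]

(3) A signature prescribes one interval per axis. Let $u\le u^*$ have equal signatures, and let $\beta$ and $p$ satisfy (\ref{eq:dead}) for $u^*$. If $p<j$ and $Q_p\subseteq\beta_p$, then $\beta$ and $p+1$ satisfy it too. So we may assume that $p=j$ or that $\beta$ is cut in axis $p$. Then $u_l\in\beta_l$ for $l>p$, and $[u^*_p,c_p]\subseteq[u_p,c_p]$. Hence $u$ is dead. \qed
\end{proof}

\subsection{A Network for Staircases}

\begin{lemma}\label{lem:net}
Let $r\ge2$. Given at most $n$ obstacles in $\R^r$, a grid as above, and a set $A$ of free grid points, we can build in $\tO(n^{r-1}+|A|)$ time a directed graph with non-negative edge lengths, in which each point of $A$ has an entry node and an exit node, with the following properties. The entry of $u$ reaches the exit of $v$ if and only if $u\le v$ and $\sigma(u,v)$ is free. Every such connection has length $\|u-v\|_1$.
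\end{lemma}
\begin{proof}
{\em Blocks.} On each axis, list the grid values, repeating a value once for each obstacle that has it as an endpoint. Build a binary tree of open intervals with root $\R$. The {\em center} of an interval $I$ is the median of the listed values in $I$. Its children are the two parts of $I$ on either side of the center, if they contain listed values. Let $m(I)$ be the number of listed values in $I$. Each real lies in $O(\log n)$ intervals, and $\sum_Im(I)=O(n\log n)$.

A {\em block} is a product $B=I_1\times\dots\times I_r$ of such intervals, one from each tree. Its center $c$ is the tuple of their centers. The {\em sources} of $B$ are the points $u\in A\cap B$ with $u\le c$, and its {\em sinks} are the points $v\in A\cap B$ with $v\ge c$. Each point lies in $O(\log^rn)$ blocks. Any two points $u\le v$ of $A$ are a source and a sink of a common block.

We build a separate graph for every block that has a source. Its edges have length zero, except that entering from a source $u$ costs $\|u-c\|_1$ and leaving to a sink $v$ costs $\|c-v\|_1$.

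\smallskip{\em The budget of a block.} Let $\beta$ be an obstacle that meets $B$. For each $l$, either $\beta_l\supseteq I_l$ or $\beta_l$ has an endpoint in $I_l$. The latter holds for some $l$, since $B$ contains a free point. If it holds for exactly one $l$, then $\beta$ meets $\sigma(u,v)$ exactly when $\beta_l$ meets $[u_l,c_l]$ or $[c_l,v_l]$. We discard the sources and sinks affected in this way, using range queries, and ignore these obstacles from now on.

List the set $E$ of the remaining obstacles that meet $B$. Let $n_l$ be one plus the number of them with an endpoint in $I_l$. Let $j$ maximize $n_j$, and put
\[R(B)=\prod_{l\ne j}n_l.\]
Each obstacle of $E$ is counted in at least two axes, so $|E|=O(R(B))$.

We claim that $\sum_BR(B)=\tO(n^{r-1}+|A|)$. A block with $E=\emptyset$ has $R(B)=1$ and is charged to a source. For the other blocks, let $\rho_{ab}(B)$ count the obstacles with endpoints in both $I_a$ and $I_b$, and choose the axes $a\ne b$ that maximize it. Then $n_a=O(\rho_{ab}(B))$, and $n_l\le2m(I_l)$ for every $l$. Therefore
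\[R(B)\le\prod_{l\ne b}n_l=O\Bigl(\rho_{ab}(B)\prod_{l\ne a,b}m(I_l)\Bigr).\]
An obstacle is counted for $O(\log^2n)$ pairs $(I_a,I_b)$. So the right side sums to $O(n\log^2n\cdot(n\log n)^{r-2})$, which proves the claim.

It now suffices to handle $B$ in $\tO(R(B))$ time, plus $\tO(1)$ time per source and sink.

\smallskip{\em Gates.} The value $c_l$ and the endpoints of the obstacles of $E$ divide $I_l$ into $O(n_l)$ cells, each a single value or an open interval. Replace each coordinate by the rank of its cell. This preserves (\ref{eq:block}), and puts us in the setting of Section~\ref{sec:merge} with the obstacles $E$.

A {\em gate} is a lattice point $g$ of the block with $g_j=c_j$. We create a node for each of the $O(R(B))$ gates. The staircase from a source $u$ to a sink $v$ passes through the gate
\[(v_1,\dots,v_{j-1},c_j,u_{j+1},\dots,u_r).\]
Below we connect each source to exactly the targets that it reaches. The same construction, with the order and orientation of the axes reversed and all edges reversed, connects the gates to the sinks. The displayed gate is the only common target of $u$ and $v$. So $u$ is connected to $v$ exactly when both halves of $\sigma(u,v)$ are free.

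\smallskip{\em From sources to gates.} We use a recursion. A call receives a box $Q$, a point $c\in Q$, and a set of points $u\le c$ in $Q$, each with a node. The first call receives the block, its center, and its sources.

The call discards the dead points, keeps one representative of each signature, and adds an edge from every other live point to its representative. By Lemma~\ref{lem:merge}(1), this preserves the targets reached.

If $|Q_l|=1$ for all $l<j$, then each representative has a single target. It reaches this target because it is live, and we add an edge to that gate.

Otherwise, let $i<j$ be the first axis with $|Q_i|>1$. Split $[c_i,\max Q_i]$ into two halves, or leave it whole if it is a single value. For each part $J$, make a call with $Q_i$ replaced by $J$ and $c_i$ replaced by $\min J$. Move each representative along axis $i$ to $\min J$. If this segment is free, pass the moved point to the new call and add an edge to it. Every staircase to a target in the new box starts with this segment, so the recursion is correct.

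\smallskip{\em Running time.} The tests for dead points and free segments are range queries on $E$. Signatures are computed by binary search among the endpoints of the obstacles cut in an axis before $j$. There are $O(\sum_{l<j}a_l)$ such obstacles, and they are found by filtering the list of the parent call. By Lemma~\ref{lem:merge}(2), each call can thus be charged $\tO(\prod_{l\ne j}a_l)$ time, including the processing of what it passes to its children.

Group the calls by the axis $i$ that was split last and by the number of splits in that axis. There are $O(\log n)$ groups. Within a group, each $Q_l$ with $l<i$ is one of $O(n_l)$ single values and has $a_l=1$. The distinct intervals $Q_i$ are disjoint, and an obstacle is cut in at most two of them, so their values $a_i$ sum to $O(n_i)$. For $l>i$ we have $a_l=O(n_l)$. Hence each group costs $\tO(R(B))$. \qed
\end{proof}

\subsection{Computing Optimal Paths}

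We now assemble a directed graph $H$ whose edges are labeled by measures. It has a start node $(s,0)$ and a node $(p,l)$ for each anchor $p$ and axis $l$. The node $(p,l)$ stands for arriving at $p$ along axis $l$.

For consecutive anchors $u$ and $v$ on a grid line parallel to axis $a$, joined by a free segment, add edges from every node $(u,l)$ to $(v,a)$, and symmetrically. Such an edge has length $\|u-v\|_1$. It counts one link if $l\ne a$ and none otherwise.

Next, consider each sequence $a_1,\dots,a_r$ of $r\ge2$ distinct axes, with each choice of their orientations. Apply Lemma~\ref{lem:net} to the anchors in each of the $O(n^{d-r})$ grid flats parallel to these axes. Join every node $(u,l)$ to the entry of $u$ by an edge that counts $r$ links, or $r-1$ links if $l=a_1$. Join the exit of $v$ to $(v,a_r)$.

The construction takes $\tO(n^{d-1})$ time. Every walk from $(s,0)$ to a node of $t$ yields an \st\ path of no larger measure. By Lemma~\ref{lem:anchor}, every \st\ path yields such a walk of no larger measure. Dijkstra's algorithm on $H$ therefore handles linear costs and both lexicographic orders. For a bound $k$ on the links, we run it on $k+1$ copies of $H$, indexed by the number of links used so far. We obtain the following theorem.

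\begin{theorem}\label{thm:alg}
Among $n$ possibly overlapping boxes in $\R^d$, we can compute the following.
\begin{enumerate}
\item In $\tO(n^{d-1})$ time: a shortest minimum-link path, a minimum-link shortest path, or a minimum-cost path for any linear cost with non-negative coefficients.
\item In $\tO(kn^{d-1})$ time: the lengths of the shortest $k'$-link paths for all $k'\le k$, and hence a path with at most $k$ links that minimizes any given non-decreasing cost.
\end{enumerate}
\end{theorem}

\section{The One-Point Queries}\label{sec:query}

Now $s$ is fixed and $t$ is a free query point. Call the coordinates of $s$ and of the obstacles {\em original values}. For each original value $x$, add $x-\eta$ and $x+\eta$ to the grid, where $\eta>0$ is sufficiently small.

A {\em rounding} of $t$ is a grid point $t'$ of the following form. If $t_l$ is an original value, then $t'_l=t_l$. Otherwise, $t'_l$ is one of the at most two new values in the open interval between original values that contains $t_l$. There are at most $2^d$ roundings.

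Take a path to a rounding $t'$. For each $l$ with $t'_l\ne t_l$, translate the part after the last $l$-link from $t'_l$ to $t_l$. No original value is crossed. So we obtain a path to $t$ with no more links and at most $\|t-t'\|_1$ extra length.

Conversely, take a path to $t$ as in Lemma~\ref{lem:anchor}. Its last $l$-link starts at an original value. Shortening these links gives a path to some rounding $t'$ that has no more links and is shorter by exactly $\|t-t'\|_1$.

It thus suffices to answer queries at the roundings. The structure of $H$ is the same for all small $\eta$, so we may order the grid symbolically and evaluate all lengths at $\eta=0$.

Build $H$ without $t$, with one addition. In the first call on the sink side of each block, include the point of each signature that is closest to the center. This adds $O(R(B))$ points. By Lemma~\ref{lem:merge}(3), every signature with a live point now has a representative. Run Dijkstra's algorithm and store the result at every node.

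For a rounding $t'$, consider the last piece in Lemma~\ref{lem:anchor}. If it is a single link, we may take it to start at the nearest anchor on a grid line through $t'$. We find this anchor by binary search and test the segment by a range query. Otherwise, $t'$ acts as a sink in one of $\tO(1)$ blocks. In each of them, we apply the tests that discard sinks, compute the signature of $t'$, and add $\|c-t'\|_1$ to the length stored at its representative.

\begin{theorem}\label{thm:query}
For each problem in Theorem~\ref{thm:alg}(1), after $\tO(n^{d-1})$ preprocessing time for a source $s$, the optimal measure for any query point can be found in $\tO(1)$ time. After $\tO(kn^{d-1})$ preprocessing time, the same holds for the length of a shortest $k'$-link path, where $k'\le k$ is part of the query.
\end{theorem}

\section{Drawing a Layered Graph}\label{sec:draw}

Let $G$ be a directed multigraph with $M$ edges in $T$ layers, where layer $q$ leads from a vertex set $V_{q-1}$ to a vertex set $V_q$. The vertices of $V_0$ are the {\em inputs}, and those of $V_T$ are the {\em outputs}. We assume that every vertex is on a path from an input to an output.

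There are also $d-2$ groups of Boolean variables, each group having $N$ assignments. A layer may be {\em guarded} by a variable, and then each of its edges is tagged with this variable or its negation. Each group guards at least one layer. We write $i\leadsto j$ if, under some assignment, $G$ has a path from input $i$ to output $j$ whose tags are all true. For $d=2$ this is ordinary reachability.

A pair $z$ {\em exceeds $z_0$ by $\theta$} if $z-z_0=(e,e')$ satisfies
\[e'\ge0\qquad\text{and}\qquad e+\tfrac23e'\ge\theta.\]
Equivalently, $e+\lambda e'\ge\theta$ for all $\lambda\ge2/3$. Increasing $z$ preserves this relation.

\subsection{The Core}

A {\em skeleton} is a union of horizontal and vertical segments, called {\em wires}, and rectilinear polygons, called {\em rooms}, all with integer coordinates. It comes with a non-decreasing function $w$. The {\em width} of a path in the skeleton is the sum of $|w(x)-w(x')|$ over its horizontal links, where $x$ and $x'$ are the $x$-coordinates of the ends of the link. Section~\ref{sec:real} turns width into length.

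We draw from left to right. At any moment, some horizontal wires, called {\em tracks}, are heading right at distinct heights. Each gadget has its own vertical slab, and $w$ is constant except in delays. Only the order of the coordinates matters, so we may insert new coordinates anywhere and replace all of them by their ranks at the end.

\paragraph{Jog.} A track turns up to a new height directly above it, and turns right again. It gains two bends.

\paragraph{Delay.} Each track $i$ is given a number $\delta_i\ge0$. Choose a coordinate $x^*$ and coordinates $x_i<x^*$. Let $w$ rise by $\max_i\delta_i/2$ across the slab, with $w(x^*)-w(x_i)=\delta_i/2$. Track $i$ runs right to $x^*$, up, left to $x_i$, up, and right, using two new heights directly above its old one. It gains four bends, and it gains width $\delta_i$ beyond the amount common to all tracks.

\paragraph{Partition.} Some tracks are marked. This gadget moves them above the others and keeps the order within both classes. It has three steps.
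\begin{enumerate}
\item Apply a delay with $\delta_i=1$ for the unmarked tracks and $\delta_i=0$ for the marked ones.
\item Let the heights be $y_1<\dots<y_p$. Choose $y_i^+$ directly above $y_i$, a height $y^*$ above all of these, and $x_0>x_1>\dots>x_p$. Add the room
\[\bigcup_{i=1}^p\,[x_i,x_0]\times[y_i^+,y^*].\]
Unmarked tracks continue straight. A marked track $i$ turns up at $(x_i,y_i)$, which is outside the room. It passes through the room and turns right at a new height above $y^*$, where these new heights increase with $i$.
\item Apply a delay with $\delta_i=1$ for the marked tracks and $\delta_i=0$ for the unmarked ones. Give each unmarked track a jog.
\end{enumerate}
The only crossings are between a marked track $i$ and an unmarked track $i'>i$, and they lie in the room. Every track gains ten bends and width $2$. The gadget has size $O(p)$. We omit it if no track is marked.

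\paragraph{Door.} A door is a room $[x-1,x+1]\times[y,y']$ laid across a group of consecutive tracks. To {\em close} it is to delete its part over the open interval $(x-1,x+1)$.

\paragraph{Connector.} A group of consecutive tracks ends on one vertical wire. New tracks start from this wire at new heights directly above the group. Passing through a connector costs two bends.

\medskip
The {\em core} starts with one track per input. A connector for each input creates one track per outgoing edge. We then process the layers in order. If a layer is guarded, we partition its tracks by their tags and put a door across each class, at the same $x$-coordinate. Next we radix sort the tracks by the heads of their edges, using $O(\log M)$ partitions, and add a connector for each head. The core ends with one track per output. The inputs and the outputs can be put in any prescribed orders, and the total size is $O(M\log M)$.

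A {\em route} starts at an input and follows the wires as they were drawn. The construction has the following properties.
\begin{enumerate}
\item[(P1)] Each link of a path in the core lies in one wire or in one room. Outside the rooms, two wires meet only at an end of the horizontal one, where routes turn from one of them to the other.
\item[(P2)] All routes to a given point of a given wire have the same width and the same number of bends. For complete routes, these are numbers $A_c,B_c=O(T\log M)$ that do not depend on the route.
\end{enumerate}
We will attach further wires to the inputs on the left of the core, and to the outputs on its right. The next lemma allows paths to use them.

\begin{lemma}\label{lem:core}
Close any set of doors, and let $\pi$ be a path in the skeleton from input $i$ to output $j$. The pair consisting of its width and its number of bends exceeds $(A_c,B_c)$ by $0$. It does so by $1/3$, unless some route from $i$ to $j$ avoids the closed doors.
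\end{lemma}
\begin{proof}
Fix $\lambda\ge2/3$, and let the {\em price} of a path be its width plus $\lambda$ times its number of bends. We define a horizontal and a vertical potential in the core. On a wire, the potential for its direction is the price of a route to that point, which is well defined by (P2).

In the room of a partition, the horizontal wires have a common potential $\phi+1$ and the vertical wires have the common potential $\phi+\lambda$. Extend these two values to the whole room. In a door, let both potentials equal the common potential of its tracks.

By (P1), the potential increases along a link by at most the width of the link. A bend has price $\lambda$. Call this price minus the increase in potential the {\em slack} of the bend. There are three cases.
\begin{itemize}
\item A bend outside the rooms that changes wires as routes do has slack $0$.
\item The opposite change of wires has slack $2\lambda$.
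\item A bend in a room has slack at least $\lambda-|1-\lambda|\ge1/3$.
\end{itemize}
An excursion out of the core returns at the same potential and contains a bend, so it has slack at least $\lambda$.

Hence the price of $\pi$ is at least $A_c+\lambda B_c$. It is at least $1/3$ larger, unless $\pi$ stays in the core and all its bends are of the first kind. In that case $\pi$ is a route. \qed
\end{proof}

\subsection{The Selectors}

Suppose that the inputs have distinct labels in $\{0,\dots,K-1\}$, and so do the outputs. We identify them with their labels and order them by their labels. Let $c_0,\dots,c_{K-1}\in[0,6K]$ be given.

On the left of the core, draw a rising staircase of wires with vertical wires $\sigma_0,\dots,\sigma_{K-1}$. A horizontal wire leads from $s$ to the bottom of $\sigma_0$, and one leads right from the top of each $\sigma_i$ to the bottom of $\sigma_{i+1}$. If $i$ is an input, its track starts in the interior of $\sigma_i$ and passes below $\sigma_{i+1}$. Apply a delay with $\delta_i=c_i$ to these tracks.

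This {\em selector} is a tree. Up to terms that do not depend on $i$, its unique path from $s$ to input $i$ has $2i$ bends and width $c_i$. A mirror image of this construction joins the outputs to $t$.

\subsection{From the Skeleton to Obstacles}\label{sec:real}

\begin{lemma}\label{lem:inst}
There are $A_0,B_0=O(K+T\log M)$, with $B_0$ odd, such that the following holds. Let $A\ge A_0$, let $B\ge B_0$ be odd, and let $\eta>0$. Put
\[z_{ij}=(A+c_i+c_j,\ B+2i+2j).\]
There is an instance in $\R^d$ with $n=O(K+B+M\log M+TN)$ obstacles such that:
\begin{enumerate}
\item[(a)] If $i\leadsto j$, then some \st\ path has measure at most $z_{ij}+(\eta,0)$.
\item[(b)] Every \st\ path has length at least $A-A_0$. For some input $i$ and output $j$, its measure exceeds $z_{ij}$ by $0$, and it does so by $1/3$ unless $i\leadsto j$.
\end{enumerate}
If $A$ and $1/\eta$ are polynomial in $n$, then the instance has $O(\log n)$-bit coordinates and can be built in $\tO(n)$ time. For $d=2$, it is a rectilinear domain with $O(n)$ vertices.
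\end{lemma}
\begin{proof}
Choose $A_0$ and $B_0$ so that following the wires from $s$ through $i$ and $j$ to $t$ takes width $A_0+c_i+c_j$ and $B_0+2i+2j-2(d-2)$ links. Add width $A-A_0$ and $(B-B_0)/2$ jogs to the first wire. We round $A$ and the $c_i$ upwards to rationals, with total error at most $\eta/2$.

Split an \st\ path in the skeleton where it first reaches an input and where it last leaves an output. The outer parts are paths in the selectors, and Lemma~\ref{lem:core} applies to the middle part. This gives the analogue of (b) in the skeleton.

\smallskip{\em The plane.} Thicken the skeleton by the square $[-1/4,1/4]^2$. The result is a rectilinear domain of linear size, because all crossings lie in rooms.

For $\theta\in(1/4,3/4)$, consider the rounding $x\mapsto\lfloor x+\theta\rfloor$, applied to both coordinates. The skeleton is a union of closed faces of the integer grid. A point within $1/4$ of such a face rounds to one of its vertices. A rounded coordinate jumps only at distance more than $1/4$ from the integers, and then the nearby face contains the entire unit edge of the jump. So every path in the thickened skeleton rounds to a path in the skeleton with no more links. This also holds when some doors are closed.

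Let $\omega(x)$ be the average of $w(\lfloor x+\theta\rfloor)$ over $\theta$. This function is continuous and non-decreasing, and it equals $w(i)$ on $[i-1/4,i+1/4]$. Let $P$ be the image of the thickened skeleton under the homeomorphism
\[\Psi(x,y)=(\omega(x)+\epsilon x,\ \epsilon y).\]
For a path in $P$, consider the roundings of its preimage. Since $w$ is monotone, their average width is at most the length of the path. So one of them has at most this width, and (b) follows. For small $\epsilon$, the image of a path along the wires gives (a).

\smallskip{\em Higher dimensions.} Use one extra axis for each group of variables, and number the assignments of each group by $1,\dots,N$. Enclose the region $P\times[0,\epsilon(N+1)]^{d-2}$ by obstacles. Give $s$ and $t$ the extra coordinates $0$.

The {\em strip} of a door $[x-1,x+1]\times[y,y']$ is the image under $\Psi$ of $(x-3/4,x+3/4)\times(y-1/2,y'+1/2)$. Deleting it from $P$ amounts to closing the door. Suppose that the tag of the door belongs to group $g$. Block every point over the strip, except those whose coordinate on the axis of $g$ is within $\epsilon/4$ of $\epsilon\zeta$ for an assignment $\zeta$ that makes the tag true. This takes $O(N)$ boxes per door.

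For (a), use $d-2$ links to move to a suitable assignment, follow the planar path, and use $d-2$ links to return.

For (b), note that an \st\ path passes a door of every guarded layer. So it has at least two links on each extra axis. If it has more than $2(d-2)$ such links, apply the planar bound to its projection with all doors open. The surplus link adds $2/3$ to the excess.

Otherwise, the coordinate of group $g$ has a single non-zero value between its two links. Neither of these links lies over a strip of group $g$, because the value $0$ is blocked there. So these values determine one assignment, and the projection avoids all strips whose tags are false under it. Apply the planar bound with these doors closed. \qed
\end{proof}

\section{The Lower Bounds}\label{sec:lower}

\subsection{From Branching Programs to Layered Graphs}

Fix $\gamma\in[0,1]$ and an integer $D$. Consider a branching program of size $m$ with $\nu$ variables. After adding $O(D)$ unused variables, we may write
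\[\nu=D\tau'+(d-1)D\tau,\qquad\tau'=\lfloor\gamma\tau\rfloor.\]
By adding steps that keep the state, we may assume that every variable is read and that there are exactly $m$ steps.

\begin{lemma}\label{lem:bp}
Let $K=2^{D\tau'}$ and $N=2^{D\tau}$. In $2^{(D+3)\tau}m^{O(D)}$ time we can build a graph $G$ as in Section~\ref{sec:draw}, with $T=(m+2)D$, whose inputs and outputs are named by numbers $Y\in\{0,\dots,K-1\}$, such that the program is satisfiable if and only if $Y\leadsto Y$ for some $Y$.
\end{lemma}
\begin{proof}
Encode $D\tau$ of the variables as a vector $X$ of $D$ digits in $[0,2^\tau)$, and $D\tau'$ of them as a vector $Y$ of $D$ digits in $[0,2^{\tau'})$. We also read $Y$ as a number below $K$. The remaining variables form the $d-2$ groups.

A vertex stores a {\em register} $u\in\mathbb Z^D$, an integer $\Phi$, and a state of the program. Input $Y$ has $u=Y$, $\Phi=0$, and the start state. Output $Y'$ has $u=Y'$, $\Phi=0$, and the accepting state. There are $m+2$ phases of $D$ layers each. The edges of layer $i$ of a phase make the following choices.
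\begin{itemize}
\item {\em Phase $0$.} Choose a digit $X_i\in[0,2^\tau)$, add $2u_iX_i$ to $\Phi$, and set $u_i=X_i$.
\item {\em Phase $c$, for $1\le c\le m$.} Choose $\Delta_{ci}\in[0,2^{\tau'})$ such that $u_i-(c-1)\Delta_{ci}\in[0,2^\tau)$. Treat these two numbers as the values of $Y_i$ and $X_i$. If step $c$ of the program reads one of their bits, also choose a transition that this bit allows. Then add $\Delta_{ci}$ to $u_i$ and $\Delta_{ci}^2$ to $\Phi$.
\item {\em Phase $m+1$.} Choose a digit $Y'_i\in[0,2^{\tau'})$, add $m(Y'_i)^2-2Y'_iu_i$ to $\Phi$, and set $u_i=Y'_i$.
\end{itemize}
If step $c$ reads a variable of one of the groups, then this variable guards the first layer of phase $c$. The edges of that layer also choose a value for the variable, which becomes their tag, and a transition that this value allows.

On a path with $Y'=Y$, the final value of $\Phi$ is
\[\sum_i\Bigl(2Y_iX_i+\sum_c\Delta_{ci}^2+mY_i^2-2Y_i\bigl(X_i+\sum_c\Delta_{ci}\bigr)\Bigr)=\sum_{c,i}(\Delta_{ci}-Y_i)^2.\]
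It is zero exactly when $\Delta_{ci}=Y_i$ for all $c$ and $i$. In that case every phase reads the same $X$ and $Y$. So the paths from input $Y$ to output $Y$ with true tags correspond to the accepting runs.

The register entries stay below $(m+1)2^\tau$, and $|\Phi|\le8Dm2^{2\tau}$. Each vertex has $O(m2^\tau)$ outgoing edges. This gives the size bound. Finally, delete the vertices that are on no path from an input to an output. If none remain, the program is unsatisfiable. \qed
\end{proof}

Each reduction below applies Lemma~\ref{lem:inst} to this graph with $B=O(K+T\log M)$. After padding, the instance has $n=2^{(D+3)\tau}m^{O(D)}$ obstacles.

Suppose that it can be solved in $O(n^{d-1+\gamma-\varepsilon})$ time, where we may assume that the exponent is greater than $1$. Choose $D\ge6d/\varepsilon$. Since $D\tau(d-1+\gamma)\le\nu+D$, we decide satisfiability in time
\begin{equation}\label{eq:time}
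2^{(1+3/D)(1-\varepsilon/d)\nu}\,m^{O(D)}\le2^{(1-\varepsilon/(2d))\nu}\,m^{O(D)}.
\end{equation}
For $m\le2^{\delta\nu}$ with $\delta$ small enough, this contradicts Hypothesis BP. If $\gamma>0$, a small $\delta$ also ensures that $T\log M\le K$ for large $\nu$, so that $A_0,B_0=O(K)$.

\subsection{Linear Costs and $k$-Link Paths}

The {\em opposite labeling} with slope $\lambda\in[1,2]$ gives input $Y$ the label $i=Y$ and output $Y'$ the label $j=K-1-Y'$. It uses $c_i=2\lambda(K-1-i)$. With $\mu=Y-Y'$, we get
\begin{equation}\label{eq:opp}
z_{ij}=(a_0-2\lambda\mu,\ b_0+2\mu),\qquad a_0=A+2\lambda(K-1),\quad b_0=B+2(K-1).
\end{equation}

\begin{theorem}\label{thm:klink}
Assume Hypothesis BP, and let $\varepsilon>0$.
\begin{enumerate}
\item For $d\ge3$, a shortest minimum-link path cannot be computed in $O(n^{d-1-\varepsilon})$ time. Neither can a minimum-cost path, for any fixed linear cost with two positive coefficients.
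\item For $d\ge2$ and $0<\gamma\le1$, shortest $k$-link paths with $k\le n^\gamma$ cannot be computed in $O(n^{d-1+\gamma-\varepsilon})$ time.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $A=A_0$, $B=B_0$, and $\eta=1/6$.

(1) Use $\gamma=0$, so that $K=1$, and let $c_0=0$. If the program is satisfiable, some path has measure at most $(A+1/6,B)$. Otherwise, every measure exceeds $(A,B)$ by $1/3$. A shortest minimum-link path distinguishes the two cases, and so does the minimum of $\len+\lambda\,\lk$ for any $\lambda\ge2/3$. Scaling the instance brings any linear cost with positive coefficients to this form.

(2) Use the opposite labeling with slope $1$, and let $k=b_0$. Then $k=O(K)$, so $k\le n^\gamma$ for large $\nu$. If the program is satisfiable, then (\ref{eq:opp}) with $\mu=0$ gives a $k$-link path of length at most $a_0+1/6$.

Otherwise, take any $k$-link path, and write its measure as $z_{ij}+(e,e')$ according to Lemma~\ref{lem:inst}(b). Since $0\le e'\le-2\mu$, its length is
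\[a_0-2\mu+e\ \ge\ a_0-\tfrac23\mu+\bigl(e+\tfrac23e'\bigr).\]
If $\mu<0$, this is at least $a_0+2/3$. If $\mu=0$, then $i\not\leadsto j$, and it is at least $a_0+1/3$.

In both parts, (\ref{eq:time}) completes the proof. \qed
\end{proof}

\subsection{The Minimum-Cost Paths}

Call a cost $f:(0,\infty)^2\to(0,\infty)$ {\em regular} if it is non-decreasing, semialgebraic with algebraic coefficients, and homogeneous in the sense that $f(\theta a,\theta b)=\theta f(a,b)$ for $\theta>0$. Other positive rational degrees of homogeneity reduce to this one by taking a power.

\begin{theorem}\label{thm:dich}
Let $d\ge2$, and let $f$ be a regular cost.
\begin{enumerate}
\item If $f$ is the minimum of finitely many linear functions, then a minimum-cost path can be computed in $\tO(n^{d-1})$ time.
\item Otherwise, under Hypothesis BP, it cannot be computed in $O(n^{d-\varepsilon})$ time for any $\varepsilon>0$. This holds even if only paths with $O(n)$ links are considered.
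\end{enumerate}
\end{theorem}
\begin{proof}
For (1), the linear functions have non-negative coefficients because $f$ is positive. Apply Theorem~\ref{thm:alg} to each of them.

For (2), write $f(a,b)=b\,g(a/b)$. The function $g$ is non-decreasing and $g(r)/r$ is non-increasing, so $g$ is locally Lipschitz. Since $g$ is semialgebraic, its domain splits into finitely many intervals on whose interiors $g''$ is continuous and has constant sign. As $g$ is not both concave and piecewise linear, there is an algebraic number $r_0>0$ of one of two kinds.
\begin{itemize}
\item {\em Convex case:} $g''>0$ near $r_0$, or $g'$ jumps upwards at $r_0$.
\item {\em Concave case:} $g''<0$ near $r_0$.
\end{itemize}
Let $p=g'(r_0)$. At a jump, let $p$ be a rational number strictly between the two one-sided derivatives. Let $q=g(r_0)-pr_0$. The partial derivatives $g'$ and $g-rg'$ of $f$ are non-negative, and at $r_0$ they either are strictly monotone or jump. Hence $p,q>0$. By scaling the instance by a rational factor, we may assume that $\lambda=q/p\in[1,2]$.

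Use $\gamma=1$. Let $b_0=2\Lambda K+1$ for a large integer constant $\Lambda$, and put $a_0=r_0b_0$, $F=f(a_0,b_0)$, and $\eta=b_0^{-2}$. We will choose $A=a_0-O(K)$ and $B=b_0-O(K)$, with constants independent of $\Lambda$. For large $\Lambda$, these satisfy $A\ge A_0$ and $B\ge B_0$. We show that the minimum cost is at most $F+O(\eta)$ if the program is satisfiable, and at least $F+\Omega(1/b_0)$ otherwise. Then (\ref{eq:time}) applies. All the numbers that we use are defined by fixed semialgebraic conditions, so each can be approximated to $O(\log n)$ bits in $\tO(1)$ time.

Let $W$ be the square of pairs $(a,b)$ with $|a-a_0|,|b-b_0|\le\xi b_0$, for a small constant $\xi>0$ chosen before $\Lambda$. By Lemma~\ref{lem:inst}(b), every measure is at least $(a_0-O(K),b_0-O(K))$. So a measure outside $W$ is at least
\[b_0\bigl(r_0+\xi,\ 1-O(1/\Lambda)\bigr)\qquad\text{or}\qquad b_0\bigl(r_0-O(1/\Lambda),\ 1+\xi\bigr).\]
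Since $p,q>0$, its cost is $F+\Omega(b_0)$ when $\Lambda$ is large. It remains to consider a measure $(a,b)=z_{ij}+(e,e')$ in $W$.

\smallskip{\em The convex case.} For small $\xi$ there is a constant $\kappa>0$ such that, on $W$,
\begin{equation}\label{eq:convex}
f(a,b)\ge pa+qb+\kappa(a-r_0b)^2/b.
\end{equation}
Use the opposite labeling with slope $\lambda$, where $A$ and $B$ are determined by (\ref{eq:opp}). A satisfiable program gives a path of cost at most $f(a_0+\eta,b_0)=F+O(\eta)$.

Suppose that the program is unsatisfiable. Put $\sigma=e+\lambda e'\ge0$, so that $pa+qb=F+p\sigma$. If $\sigma\ge1/3$, then (\ref{eq:convex}) gives a cost of at least $F+p/3$. Otherwise $i\leadsto j$, and so $\mu\ne0$. Also $e'=0$, because $e'$ is an integer and $\sigma\ge e'/3$. Then
\[|a-r_0b|=|\sigma-2\mu(\lambda+r_0)|>1,\]
and (\ref{eq:convex}) gives a cost of at least $F+\kappa/b$.

\smallskip{\em The concave case.} Choose $\xi$ so that, on $W$, we have $\partial_af\ge p/2$, $2/3\le\partial_bf/\partial_af\le3$, and $g''(a/b)\le-2\kappa$ for a constant $\kappa>0$.

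For $0\le i<K$, let $b_i=b_0+4i$, and define $a_i$ by $f(a_i,b_i)=F$. For large $\Lambda$ these points exist in $W$, the $a_i$ decrease, and $a_i\ge a_0-12i$. Give both input $Y$ and output $Y$ the label $Y$, and let
\[A=a_{K-1},\qquad B=b_0,\qquad c_i=(a_i-a_{K-1})/2.\]
Then $z_{ij}$ is the midpoint of $(a_i,b_i)$ and $(a_j,b_j)$. In particular $f(z_{ii})=F$, so a satisfiable program gives a path of cost $F+O(\eta)$ or less.

Suppose that the program is unsatisfiable. Integrating along the segment from $z_{ij}$ to $(a,b)$ gives
\[f(a,b)\ge f(z_{ij})+\tfrac p2\bigl(e+\tfrac23e'\bigr).\]
If $i=j$, then $i\not\leadsto j$, and the cost is at least $F+p/6$. If $i\ne j$, put $r_i=a_i/b_i$ and $\theta=b_i/(b_i+b_j)$. Since the $a_i$ decrease and the $b_i$ increase, $|r_i-r_j|=\Omega(1/b_0)$. Therefore
\begin{align*}
f(z_{ij})-F&=\frac{b_i+b_j}{2}\Bigl(g\bigl(\theta r_i+(1-\theta)r_j\bigr)-\theta g(r_i)-(1-\theta)g(r_j)\Bigr)\\
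&\ge b_0\,\kappa\,\theta(1-\theta)(r_i-r_j)^2=\Omega(1/b_0).
\end{align*}

In both cases, the path obtained from a satisfying assignment has $O(K)=O(n)$ links. \qed
\end{proof}

\subsection{The Two-Point Queries}

Finally, let $d=2$ and $\gamma=1$, and build the domain of Lemma~\ref{lem:inst} with $\eta=1/6$. Let $s_Y$ and $t_Y$ be the images of the points where input $Y$ enters the core and output $Y$ leaves it.

If $Y\leadsto Y$, then some path from $s_Y$ to $t_Y$ has measure at most $(A_c+1/6,B_c+1)$. Otherwise, by Lemma~\ref{lem:core} and the rounding in the proof of Lemma~\ref{lem:inst}, the measure of every such path exceeds $(A_c,B_c+1)$ by $1/3$. As in Theorem~\ref{thm:klink}(1), one query distinguishes the two cases. So $K\le n$ queries decide satisfiability, and (\ref{eq:time}) gives the following theorem.

\begin{theorem}\label{thm:two}
Assume Hypothesis BP, and let $\varepsilon>0$. No data structure for planar rectilinear domains with $n$ vertices answers two-point shortest minimum-link path queries in $O(n^{1-\varepsilon})$ time after $O(n^{2-\varepsilon})$ preprocessing time, even if it only reports the measure. The same holds for every fixed linear cost with two positive coefficients.
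\end{theorem}

\end{document}
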